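\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1:\ }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:\ }}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Why products of compact complex manifolds\\[.1in]
admit no strict LCK metrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

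\begin{center}
\begin{minipage}{0.75\linewidth}
\small
{\bf Abstract}\\
Ornea, Verbitsky and Vuletescu proved that a product of compact complex manifolds has no strict locally conformally K\"ahler (LCK) metric if one factor has an LCK potential, is of Inoue type, or contains a rational curve. Stanciu removed the assumption on the factor by a reduction to their theorem. We give a direct proof of the general statement. It has no cases and needs no structure theory of LCK manifolds: the Hahn--Banach theorem gives a measure for each factor, and one pointwise identity is integrated against these measures. The proof also applies to locally conformally symplectic forms taming a product of almost complex structures.

\medskip
{\bf Keywords:} LCK manifold, product manifold, taming form, Hahn--Banach theorem.

{\bf 2020 Mathematics Subject Classification:} 53C55, 32J27, 32Q60.
\end{minipage}
\end{center}

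\tableofcontents

\section{Introduction}

A Hermitian metric on a complex manifold is {\bf locally conformally K\"ahler} (LCK) when its fundamental form $\omega$ solves $d\omega=\theta\wedge\omega$ with $\theta$ a closed 1-form, {\bf the Lee form}. If $\theta$ is exact, a global rescaling makes the metric K\"ahler. Otherwise the metric is called {\bf strict}. Hopf manifolds are the basic compact examples of the strict kind; see \cite{OV} for the general theory.

K\"ahler forms on two manifolds can be added to give a K\"ahler form on the product. This construction fails for strict LCK forms, and one asks whether a product $X\times Y$ of compact complex manifolds of positive dimension can have a strict LCK metric at all. The answer was first shown to be negative for two Vaisman factors (\cite[Corollary 3.3]{Ts}), for a K\"ahler factor of dimension at least 2 (\cite[Corollary 2]{OPV}), and for a curve times a manifold without LCK potential (\cite[Proposition 7]{Is}). Ornea, Verbitsky and Vuletescu then settled the question for arbitrary $Y$ when $X$ is LCK with potential, is of Inoue type, or contains a rational curve, with a separate argument for each class (\cite[Theorems 3.3, 4.1, 5.1]{OVV}).

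The general case is due to Stanciu (\cite{St}). He uses the finite-dimensionality of twisted Bott--Chern cohomology, convex separation, and a cohomological criterion for the existence of an LCK potential to reduce it to \cite[Theorem 3.3, Corollary 3.4]{OVV}. Those results rest in turn on the presence of elliptic curves in LCK manifolds with potential (obtained from the embedding into Hopf manifolds), on Istrati's criterion for Vaisman metrics, on the canonical foliation, and on a fibration lemma.

The aim of this note is to prove the general statement without any of these tools (Theorem \ref{main}). We use only Stokes' formula, the K\"unneth formula for $H^1$, and the Hahn--Banach and Riesz theorems. In place of a curve in each factor, we use a measure which exists for every compact almost complex manifold (Lemma \ref{measure}). The theorem follows by integrating the identity \eqref{key} against the two measures. The argument needs neither the integrability of the complex structures nor that $\omega$ be of type $(1,1)$.

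Several ideas come from earlier work. Lemma \ref{measure} is a twisted variant of Sullivan's construction of complex cycles by the Hahn--Banach theorem (\cite{Su}). This duality was applied to K\"ahler metrics in \cite{HL} and to LCK metrics in \cite{Ot}. Our last step writes the Lee form of one factor as the logarithmic derivative of an integral over the other, as in the proof of \cite[Theorem 4.1]{OVV}. The mixed components of the equation $d\omega=\theta\wedge\omega$ are also the starting point of \cite{St}. What we add is the quadratic function \eqref{Q} and the identity \eqref{key}.

The theorems of \cite{OVV} are recovered in Section \ref{sec_cor}. This includes their result on surfaces, which, as in \cite{St}, no longer depends on the Global Spherical Shell conjecture.

\section{Preliminaries}

Manifolds are smooth, connected and without boundary. Forms and functions are real. A product of (almost) complex manifolds always carries the product structure, and all these structures are denoted by $I$.

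\subsection{Definitions and basic results}

For a closed 1-form $\theta$ we write $d_\theta\alpha:=d\alpha-\theta\wedge\alpha$. In particular, $d_\theta f=df-f\theta$ for a function $f$.

\begin{definition}
Let $(M,I)$ be an almost complex manifold, $\dim_\R M\geq 4$. A {\bf taming locally conformally symplectic (LCS) structure} is a 2-form $\omega$ together with a closed 1-form $\theta$, the {\bf Lee form}, such that
\[
d_\theta\omega=0\qquad\text{and}\qquad \omega(\xi,I\xi)>0\ \text{ for all nonzero }\xi\in TM.
\]
It is {\bf strict} if $\theta$ is not exact. It is an {\bf LCK structure} if $I$ is integrable and $\omega$ is of type $(1,1)$.
\end{definition}

On complex manifolds, taming LCS structures are studied in \cite{AD,AO}.

\begin{remark}\label{conf}
If $(\omega,\theta)$ is a taming LCS structure, or an LCK structure, then so is $(e^{-h}\omega,\theta-dh)$ for any smooth function $h$. Thus $\theta$ may be replaced by any cohomologous form, and a non-strict LCK metric is conformal to a K\"ahler one.
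\end{remark}

\subsection{Positive measures}

We use the Hahn--Banach theorem in the following standard form.

\begin{lemma}\label{HB}
Let $S$ be a nonempty compact metric space and $W\subset C^0(S)$ a linear subspace containing no everywhere positive function. Then there is a Borel probability measure $\mu$ on $S$ such that $\int_S q\,d\mu=0$ for all $q\in W$.
\end{lemma}

\noindent{\bf Proof:} The everywhere positive functions form an open convex cone disjoint from $W$. By the Hahn--Banach theorem, some continuous linear functional vanishes on $W$ and is positive on this cone. Normalize it to take the value 1 on the constant function 1, and apply the Riesz representation theorem. \done

\section{A measure associated with each factor}

Let $(Z,I)$ be a compact almost complex manifold, $\dim_\R Z=2n>0$, and let $\eta$ be a closed 1-form on $Z$. Fix a Riemannian metric and consider the compact space
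\[
S_Z:=\{(v,a)\in TZ\times\R\ :\ |v|^2+a^2=1\}.
\]
Given a smooth function $f$ and a smooth 1-form $\beta$ on $Z$, define, for $v\in T_zZ$ and $a\in\R$,
\begin{equation}\label{Q}
Q_Z[f,\beta](v,a):=d_\eta\beta(v,Iv)+a\,\beta(Iv)+a\,d_\eta f(v)+a^2f(z).
\end{equation}
This expression is linear in $(f,\beta)$ and homogeneous of degree 2 in $(v,a)$.

\begin{lemma}\label{measure}
There is a Borel probability measure $\mu_Z$ on $S_Z$ such that
\begin{equation}\label{zero}
\int_{S_Z}Q_Z[f,\beta]\,d\mu_Z=0\qquad\text{for all } f \text{ and }\beta.
\end{equation}
\end{lemma}

\noindent{\bf Proof:} By Lemma \ref{HB}, it is enough to show that no $Q_Z[f,\beta]$ is everywhere positive on $S_Z$. Suppose that one is. By homogeneity it is positive at every $(v,a)\neq(0,0)$, and taking $v=0$ gives $f>0$. Put $\gamma:=\beta/f$ and $\tau:=(d_\eta f)/f$. Then $d_\eta\beta=f\,(d\gamma+\tau\wedge\gamma)$, so
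\[
\frac1f\,Q_Z[f,\beta](v,a)=d\gamma(v,Iv)-\tau(Iv)\,\gamma(v)
+\big(a+\tau(v)\big)\big(a+\gamma(Iv)\big).
\]
Each complex line in $T_zZ$ has real dimension 2, so it contains a vector $v\neq0$ with $\gamma(v)=0$. For this $v$ and $a=-\tau(v)$, the formula gives $d\gamma(v,Iv)>0$.

Thus $d\gamma$ has nonzero restriction to every complex line. It is therefore nondegenerate, since a nonzero vector in its kernel would span a complex line on which it vanishes. Then $(d\gamma)^n=d\big(\gamma\wedge(d\gamma)^{n-1}\big)$ is an exact volume form on the compact manifold $Z$, which contradicts Stokes' formula. \done

The next remark and example are only for motivation.

\begin{remark}
Let $t+\sqrt{-1}\,s$ be the coordinate on $\C$. Then \eqref{Q} is the value of the 2-form $d_{\eta-dt}(\beta+f\,ds)$ on the pair $(\xi,I\xi)$, where $\xi=v+a\,\partial_t$ is tangent to $Z\times\C$.
\end{remark}

\begin{example}
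Let $Z=\C/\Lambda$ be an elliptic curve and $\eta=c\,dt$, with $c\in\R$. Then $Q_Z[f,\beta](\partial_t,c)=d\beta(\partial_t,\partial_s)+c\,\partial_tf$, which has zero mean on $Z$. So, for the flat metric, one can take for $\mu_Z$ the Haar measure placed on the section $(\partial_t,c)/\sqrt{1+c^2}$ of $S_Z$.
\end{example}

\section{Products of compact manifolds are not strictly LCK}

\begin{theorem}\label{main}
Let $X$ and $Y$ be compact almost complex manifolds of positive dimension. Then the Lee form of any taming LCS structure $(\omega,\theta)$ on $M:=X\times Y$ is exact. In particular, a product of two compact complex manifolds of positive dimension has no strict LCK metric.
\end{theorem}

\pstep
By the K\"unneth formula and Remark \ref{conf}, we may assume that $\theta$ is the sum of the pullbacks of closed 1-forms $\theta_X$ on $X$ and $\theta_Y$ on $Y$. We apply Lemma \ref{measure} to $(X,\theta_X)$ and $(Y,\theta_Y)$, obtaining measures $\mu_X$ and $\mu_Y$.

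Identify $T_{(x,y)}M$ with $T_xX\oplus T_yY$. A vector $v\in T_xX$ determines a function and a 1-form on $Y$,
\[
f_v(y):=\omega_{(x,y)}(v,Iv),\qquad
\beta_v(u):=\omega_{(x,y)}(v,u)\quad(u\in T_yY).
\]
Symmetrically, $w\in T_yY$ determines a function and a 1-form on $X$,
\[
f_w(x):=\omega_{(x,y)}(w,Iw),\qquad
\beta_w(u):=\omega_{(x,y)}(w,u)\quad(u\in T_xX).
\]
The equation $d_\theta\omega=0$ implies
\begin{equation}\label{mixed}
d_{\theta_Y}f_v(w)=d_{\theta_X}\beta_w(v,Iv),\qquad
d_{\theta_X}f_w(v)=d_{\theta_Y}\beta_v(w,Iw).
\end{equation}
To see this, extend the three vectors $v$, $v':=Iv$ and $w$ to constant vector fields in a product chart. These fields commute, so at $(x,y)$ we have
\begin{align*}
d\omega(w,v,v')&=w\big(\omega(v,v')\big)-v\big(\omega(w,v')\big)+v'\big(\omega(w,v)\big)\\
&=df_v(w)-d\beta_w(v,v'),\\
(\theta\wedge\omega)(w,v,v')&=\theta_Y(w)f_v(y)-(\theta_X\wedge\beta_w)(v,v').
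\end{align*}
Subtracting gives the first equation in \eqref{mixed}. The second follows by exchanging $X$ and $Y$.

\step{2}
Let $(v,a)\in S_X$ and $(w,b)\in S_Y$. By \eqref{Q},
\begin{align*}
Q_X[f_w,-b\beta_w](v,a)&=-b\,d_{\theta_X}\beta_w(v,Iv)-ab\,\omega(w,Iv)
+a\,d_{\theta_X}f_w(v)+a^2\omega(w,Iw),\\
Q_Y[f_v,-a\beta_v](w,b)&=-a\,d_{\theta_Y}\beta_v(w,Iw)-ab\,\omega(v,Iw)
+b\,d_{\theta_Y}f_v(w)+b^2\omega(v,Iv).
\end{align*}
When we add these lines, the four terms with derivatives cancel by \eqref{mixed}. What remains is
\begin{equation}\label{key}
Q_X[f_w,-b\beta_w](v,a)+Q_Y[f_v,-a\beta_v](w,b)
=\omega\big(bv-aw,\,I(bv-aw)\big).
\end{equation}

\step{3}
Integrate \eqref{key} against $\mu_X\otimes\mu_Y$. All its terms are continuous on the compact space $S_X\times S_Y$. By \eqref{zero}, the first term has zero $\mu_X$-integral for each fixed $(w,b)$, and the second has zero $\mu_Y$-integral for each fixed $(v,a)$. So the right-hand side has zero integral. It is positive wherever $bv-aw\neq0$ and zero elsewhere, hence
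\[
bv=0\quad\text{and}\quad aw=0\qquad\text{on }\ \supp\mu_X\times\supp\mu_Y.
\]
Suppose that $b\neq0$ at some point of $\supp\mu_Y$. Then $v=0$ on all of $\supp\mu_X$, so $Q_X[1,0]=a^2=1$ there, contrary to \eqref{zero}. Therefore $b=0$ on $\supp\mu_Y$. By symmetry, $a=0$ on $\supp\mu_X$.

\step{4}
Define a function on $Y$ by
\[
F(y):=\int_{S_X}f_v(y)\,d\mu_X(v,a).
\]
It is positive, because $|v|=1$ on $\supp\mu_X$. It is smooth and may be differentiated under the integral sign, because $S_X$ is compact and $f_v(y)$ is smooth in $(v,y)$. Using \eqref{mixed}, then the vanishing of $a$ on $\supp\mu_X$, and finally \eqref{zero}, we get for every $w\in TY$
\[
d_{\theta_Y}F(w)=\int_{S_X}d_{\theta_X}\beta_w(v,Iv)\,d\mu_X
=\int_{S_X}Q_X[0,\beta_w]\,d\mu_X=0.
\]
This says that $\theta_Y=d\log F$. By symmetry $\theta_X$ is exact too, and hence so is $\theta$. \done

\section{Products with a non-K\"ahler factor are not LCK}\label{sec_cor}

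\begin{corollary}\label{cor}
Let $X$ and $Y$ be compact complex manifolds of positive dimension. Then $X\times Y$ has an LCK metric if and only if both $X$ and $Y$ have K\"ahler metrics.
\end{corollary}

\noindent{\bf Proof:} By Theorem \ref{main} and Remark \ref{conf}, an LCK metric on $X\times Y$ is conformal to a K\"ahler metric, which restricts to K\"ahler metrics on $X\times\{y\}$ and $\{x\}\times Y$. Conversely, a product of K\"ahler metrics is K\"ahler. \done

\begin{remark}
We check that this contains the results of \cite{OVV} in full.
\begin{description}
\item[(i)] Theorem 3.3, Corollary 3.4 and Theorem 5.1 of \cite{OVV} exclude strict LCK metrics on $X\times Y$ when $X$ has an LCK potential, is a curve, or contains a rational curve. They are special cases of Theorem \ref{main}.

\item[(ii)] Vaisman's theorem (\cite[Theorem 2.1]{Va}) states that a compact complex manifold of dimension at least 2 with a strict LCK metric has no K\"ahler metric. By Corollary \ref{cor}, the product of such a manifold $X$ with a compact complex manifold of positive dimension has no LCK metric, strict or not. This applies to strict LCK manifolds in each of the three classes, and for Inoue type it gives \cite[Theorem 4.1]{OVV}.

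\item[(iii)] Taking for $X$ any non-K\"ahler compact complex surface in Corollary \ref{cor} gives \cite[Theorem 6.1]{OVV} without the Global Spherical Shell conjecture. For a K\"ahler surface only strict metrics can be excluded, and Theorem \ref{main} excludes them.
\end{description}
\end{remark}

\end{document}
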